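# A short proof that connected triangle-free graphs have large induced trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matoušek and Šámal proved that every connected triangle-free graph on $n$ vertices has an induced tree on at least $e^{c\sqrt{\log n}}$ vertices. We give a short, self-contained proof. It rests on one observation: after unnecessary vertices are deleted, one explicit induced tree meets every maximal rooted induced tree in a marked vertex. The proof also gives the best known bound, $\frac12(1+\sqrt{8n-7})$, which is due to Pfender.

## 1. Introduction

All graphs are finite and simple, and logarithms are natural. We identify an induced subgraph with its vertex set. Let $t(G)$ be the largest number of vertices in an induced tree of $G$. Let $f_T(n)$ be the minimum of $t(G)$ over all connected triangle-free graphs on $n$ vertices.

**Previous results.** Erdős, Saks and Sós [3] proved that $f_T(n)=\Omega(\log n/\log\log n)$. The main theorem of Matoušek and Šámal [5] states that, for some constant $c>0$ and all $n$,

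$$f_T(n)\ge e^{c\sqrt{\log n}}.$$

They also showed that $f_T(n)<2\sqrt n+1$. Fox, Loh and Sudakov [4] improved the lower bound to $\sqrt n$. Pfender [6] shortened their argument and improved the bound to $\frac12(1+\sqrt{8n-7})$. To my knowledge, Pfender's is both the best lower bound and the simplest previous proof of the Matoušek–Šámal theorem.

**What is new.** This note gives a simpler proof. We count only the vertices in a marked set $X$, so that the induction step consists of unmarking the vertices of a single tree. The statement we prove is the following.

> **Theorem 1.** Let $G$ be a connected triangle-free graph, let $r\in V(G)$ and $X\subseteq V(G)$, and let $k\ge0$ be an integer. If every induced tree containing $r$ has at most $k$ vertices in $X$, then $|X|\le k(k+1)/2$.

The Matoušek–Šámal theorem follows at once, with Pfender's bound.

> **Corollary 2.** With $c=\frac12\sqrt{\log 2}$, for all $n\ge1$,
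> $$f_T(n)\ \ge\ \tfrac12\bigl(1+\sqrt{8n-7}\bigr)\ \ge\ \sqrt n\ \ge\ e^{c\sqrt{\log n}}.$$

*Proof.* Let $G$ be connected and triangle-free with $n$ vertices, and put $t=t(G)$. Apply Theorem 1 with any $r$, with $X=V(G)\setminus\{r\}$, and with $k=t-1$. This gives $n-1\le t(t-1)/2$, which is the first inequality. The other two are equalities for $n=1$. For $n\ge2$ they follow from $8n-7\ge4n$ and $\log n\ge\sqrt{\log2}\,\sqrt{\log n}$. ∎

## 2. Proof of Theorem 1

We use induction on $|X|$. The case $X=\emptyset$ is trivial, so let $X\ne\emptyset$.

Deleting a vertex outside $X\cup\{r\}$ preserves the hypotheses as long as the graph stays connected. So we may assume:

$$\text{for every vertex } x\notin X,\text{ some component of } G-x \text{ does not contain } r. \tag{$*$}$$

(For $x=r$ this just says that $G-r$ is nonempty, which holds because $X\neq\emptyset$.)

The *height* of a vertex is its distance from $r$. Call a vertex *thin* if it has at most one neighbour of equal or smaller height. The vertex $r$ is thin, and a highest vertex of a cycle is never thin. So the thin vertices induce a forest. Let $T$ be the tree of this forest that contains $r$.

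**Claim.** *Every inclusion-maximal induced tree $S$ containing $r$ meets $X\cap T$.*

*Proof.* Let $x$ be a highest vertex of $S\cap T$, and suppose that $x\notin X$. Take a component $C$ of $G-x$ as in $(*)$, and let $Y$ be the set of neighbours of $x$ in $C$. Then $Y\neq\emptyset$, and every path from $r$ to $C$ passes through $x$ and then through $Y$. This has two consequences.

- *The tree $S$ contains some $y\in Y$.* Otherwise $S$ would miss $C$, and any vertex of $Y$ could be added to $S$ as a leaf attached to $x$.
- *The vertex $y$ is thin.* The vertices of $Y$ are exactly one higher than $x$, and those of $C\setminus Y$ are higher still. Since $G$ is triangle-free, every neighbour of $y$ other than $x$ lies in $C\setminus Y$.

As $y$ is thin and adjacent to $x\in T$, it lies in $T$. So $y$ is a vertex of $S\cap T$ higher than $x$, a contradiction. □

Every induced tree containing $r$ extends to a maximal one, so by the Claim it has at most $k-1$ vertices in $X\setminus T$. The Claim also shows that $k\ge1$ and $|X\setminus T|<|X|$. Applying the hypothesis to $T$ and induction to $X\setminus T$, we get

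$$|X|=|X\cap T|+|X\setminus T|\le k+\frac{(k-1)k}{2}=\frac{k(k+1)}2. \qquad ∎$$

## 3. Comparison with earlier proofs

The three earlier proofs run as follows.

- **Matoušek and Šámal [5]** build a tree through the distance levels. They use two selection lemmas and three kinds of step, and they estimate the loss in each step.
- **Fox, Loh and Sudakov [4]** recurse into the components left after deleting the root and its neighbours. To combine the resulting trees, they prove a weighted selection lemma by compactness and a perturbation of the weights.
- **Pfender [6]** proves two statements by simultaneous induction. After pruning the neighbours of the root, he chooses a private component for each remaining neighbour and bounds its size by the first statement. He then replaces these components by copies of extremal graphs, checks that the largest rooted induced tree has shrunk, and applies the second statement to the new graph. His argument also identifies the extremal graphs, which we do not do.

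The proof above has one inductive statement and applies it once per step. It needs no selection lemma, no combination of trees found recursively in different components, no replacement of subgraphs, and no knowledge of the extremal graphs. Its only calculation is the last line.

Several of its ideas come from earlier work. Fixing a root is from [4]. So is the plan of making every maximal tree lose something at the total cost of one tree, which is carried out by perturbation in [4] and by replacement in [6]. Deleting unmarked vertices that are not cut vertices is a standard reduction. Davies [1, Theorem 3.3] uses it, together with maximality, to find induced tree-like subgraphs with many marked vertices, and his argument combined with [4] gives Theorem 1 up to a constant factor. The new ingredients are the tree $T$, the Claim, and the unmarking induction that they allow.

## 4. Remarks

**Theorem 1 is sharp for every $k$.** The following example is from [4]. Take disjoint independent sets $V_0=\{r\},V_1,\dots,V_k$ with $|V_i|=k+1-i$ for $i\ge1$, and join consecutive sets completely. Let $X=V_1\cup\dots\cup V_k$, so that $|X|=k(k+1)/2$. Consider an induced tree containing $r$ and some other vertex, and let $V_j$ be the last set that it meets. For $1\le i<j$ it has exactly one vertex in $V_i$, since two would create a 4-cycle. So it has at most $(j-1)+(k+1-j)=k$ vertices in $X$.

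**Three vertices in a tree.** The case $k=1$ recovers a result of Derhy and Picouleau [2]: any three vertices of a connected triangle-free graph lie in a common induced tree. Indeed, if $r,a,b$ did not, then $X=\{a,b\}$ would satisfy the hypothesis of Theorem 1 with $k=1$, giving $2\le1$.
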